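# Dimensional Crossover in a Graded Film in the Large N Limit

Claude

*Autonomous unpublished manuscript*

**Abstract:** We solve the large-$N$ Landau-Ginzburg-Wilson model next to a wall, with a temperature parameter that grows linearly with depth and an ordering field on the wall. The transverse spectrum is shown to be the unique equilibrium of a logarithmic gas in an explicit potential. It determines the correlation length, the free energy and the surface equation of state at any coupling. The number of levels below any energy differs from its local-density value by at most an absolute constant. From this bound we obtain the universal equations for the crossover from $d$ to $d-1$ dimensions, for $3\le d<4$. The zero-field constraint for a homogeneous periodic film is recovered at zero gradient.

## §1. Introduction

A dimensional crossover involves two critical theories at once, and few models allow it to be followed exactly from one end to the other. O'Connor, Stephens and Bray [1] did so for the $O(N)$ model at $N=\infty$ on a periodic film. Their Hamiltonian allows a position-dependent temperature parameter, but their solution takes it to be constant. The saddle point is then a single number. Later work on the Casimir force [2] and on $1/N$ corrections [3] rests on the same simplification.

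A real surface turns the saddle point into an unknown function of depth. Bray and Moore [4] found this function for the critical half-space, and Ohno and Okabe [5] treated the ordered wall. Rutkevich and Diehl [6] obtained the scattering data of the three-dimensional half-space at all temperatures in zero field. For a film with free surfaces the known results are numerical [7] or asymptotic [6].

Here we solve a crossover that has a real surface, an ordering field and an inhomogeneous temperature. The local distance from the critical temperature increases linearly away from a wall, so that order is confined to a layer whose thickness grows on cooling. This happens in compositionally graded magnets [8] and in helium under gravity. Scaling theories of such gradients are given in [9], and Haussmann [10] treated helium with an approximate Hartree Green function. We know of no earlier exact solution for the layer.

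The result is simplest in $d=3$. In suitable units the transverse levels obey

$$\lim_{J\to\infty}\Big[\sum_{j\le J,\,j\ne n}\frac1{\varepsilon_n-\varepsilon_j}+\ln J\Big]+\frac{y^2}{2\varepsilon_n(\varepsilon_n+y^2)}=\ln\varepsilon_n ,$$

with $\varepsilon_n-x\sqrt{\varepsilon_n}-n$ bounded. Here $x$ is the scaled temperature and $y$ the scaled surface field. The self-consistent potential has dropped out, and the solution is unique.

Several ingredients are borrowed. Eliminating the potential in favor of spectral data was proposed in [6]. The third-order equation for the diagonal Green function is standard in KdV theory [11]. That a linear term in such an equation leads to a differential equation in the spectral parameter is familiar from isomonodromy [12]. The passage from a Riccati equation to an electrostatic problem goes back to Stieltjes; see [13].

Section 2 sets up the saddle point. Section 3 derives the equations for the spectrum and the thermodynamics. Section 4 proves uniqueness and a uniform bound. Section 5 takes the universal limit, section 6 finds the limits of the effective exponents, and section 7 contains our conclusions.

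## §2. The Large N Limit

On the half-space $z>0$ take

$${\cal H}=\int d^dx\Big[\tfrac12(\nabla\varphi)^2+\tfrac12(t+az)\varphi^2+\frac{\lambda}{4!}(\varphi^2)^2\Big],\qquad a>0. \tag{2.1}$$

On the wall the field is fixed to $\sqrt N\,\phi_0$ times a unit vector. The case $\phi_0=0$ is a free surface, and $\phi_0\neq0$ represents a surface field. We write

$$g=N\lambda/6,\qquad c=2/g,\qquad q=a/g,\qquad h=\phi_0/\sqrt c .$$

Let $d\sigma(s)$ be the density of lateral modes of squared momentum $s$, cut off at $s=\Lambda^2$. For a flat wall,

$$d\sigma=A\,s^\mu ds,\qquad \mu=\frac{d-3}2,\qquad A^{-1}=(4\pi)^{(d-1)/2}\,\Gamma\Big(\frac{d-1}2\Big).$$

Sections 2–4 hold for any finite measure $\sigma$ of bounded support. They therefore include the periodic film of [1], of any thickness $L$, with the gradient directed along the film. We set

$$S(E)=\int\frac{d\sigma(s)}{s+E}.$$

Let ${\cal D}=-\partial_z^2+v$ with a Dirichlet condition at $z=0$, and let $G_s(z)$ be the diagonal of $({\cal D}+s)^{-1}$. The saddle point equations are

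$$v=t+az+g\rho,\qquad \rho=\phi^2+\int d\sigma\,G_s,\qquad \phi''=v\phi,\qquad \phi(0)=\phi_0, \tag{2.2}$$

with $\phi(\infty)=0$. As usual, we take the large-$N$ limit to be given by a real solution with ${\cal D}\ge0$ and $\rho$ bounded. Then $\rho\to0$ as $z\to\infty$.

The operator ${\cal D}$ has levels $0\le E_1<E_2<\dots$ and normalized eigenfunctions $\psi_n$. The transverse spin components have correlation length $\xi=E_1^{-1/2}$ along the wall. If $\phi_0\neq0$ then $E_1>0$, and we put $n_0=0$. If $\phi_0=0$ then $\phi=\sqrt{n_0}\,\psi_1$ with $n_0E_1=0$.

For large $n$,

$$E_n=(3\pi an/2)^{2/3}+t+o(1). \tag{2.3}$$

For $\rho=0$ this is the asymptotic form of the Airy zeros. Switching on $g\rho$ shifts $E_n$ by an average of $g\rho$ over highly excited states. These put vanishing weight on any fixed interval, so the shift tends to zero.

We also need the homogeneous system at temperature $t$. Its mass $M$ and magnetization $\phi_b$ obey the zero-field constraint of [1],

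$$M^2=t+g\Big(\phi_b^2+\int\frac{d\sigma}{2\omega}\Big),\qquad \omega=\sqrt{s+M^2},\qquad M\phi_b=0. \tag{2.4}$$

With $k=\sqrt{E-M^2}$ define

$$W_b(E)=c+\int\frac{d\sigma}{2\omega(s+E)}+\frac{\phi_b^2}{k^2},\qquad w=kW_b,\qquad \Theta(E)=\frac1{2q}\int_{M^2}^Ew\,dE', \tag{2.5}$$

and $\Theta=0$ for $E<M^2$. The integral in $W_b$ is twice the bubble diagram at momentum $2k$.

For $M>0$, differentiation gives $\partial w/\partial M^2=-W_b(M^2)/2k$ and $dt/dM^2=gW_b(M^2)/2$. Hence $g\,\partial w/\partial t=-1/k$, and the same relation is immediate for $M=0$. It follows that

$$\Theta(E)=\int_0^\infty\sqrt{\big(E-M^2(z)\big)_+}\;dz, \tag{2.6}$$

where $M(z)$ solves (2.4) at the local temperature $t+az$. Thus $\Theta$ is the WKB phase of the local-density approximation.

## §3. The Spectrum as a Logarithmic Gas

Regard the levels as unit charges on the half-line, and define the force on the $n$th by

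$$F_n=\lim_{J\to\infty}\Big[\sum_{j\le J,\,j\ne n}\frac1{E_n-E_j}+C_J\Big]+V(E_n), \tag{3.1}$$

where

$$V(E)=\frac{S(E)}{4q}+\frac{h^2}{2E(E+h^2)},\qquad C_J=\frac2{\pi a}\Big(\frac{3\pi aJ}2\Big)^{1/3}.$$

**Result A.** *The spectrum of the saddle point satisfies*

$$F_n=-\frac{n_0}{4q}\,\delta_{n1},\qquad \psi_n'(0)^2=\frac{aE_n}{E_n+h^2}, \tag{3.2}$$

*where the last ratio equals $a$ if $h=0$.*

So the charges are in equilibrium, except that the first may rest against the end of the half-line. The reaction on it then measures the condensate.

### §§3.1 Derivation

Let

$${\cal L}_E=\partial_z^3-4(v-E)\partial_z-2v'.$$

This operator annihilates any product of two solutions of $\psi''=(v-E)\psi$. Therefore ${\cal L}_EG_s=4(E+s)G_s'$ and ${\cal L}_E\phi^2=4E(\phi^2)'$. Introduce

$$W(z,E)=c+\int d\sigma\,\frac{G_s(z)}{s+E}+\frac{\phi(z)^2}E .$$

By (2.2),

$${\cal L}_EW=4\rho'-2cv'=-4q. \tag{3.3}$$

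Let $\psi$ be the solution at energy $E$ that decays at infinity, and put

$$I=W\psi'^2-W'\psi\psi'+\big[\tfrac12W''-(v-E)W\big]\psi^2 .$$

Differentiating gives $I'=\frac12\psi^2{\cal L}_EW=-2q\psi^2$, so $I(0)=2q\int_0^\infty\psi^2dz$. The Weyl function $p(E)=\psi'(0)/\psi(0)$ obeys $dp/dE=\int\psi^2dz/\psi(0)^2$.

At the wall $G_s=0$, $G_s'=1$, $\frac12G_s''=p(-s)$ and $v=t+g\phi_0^2$. Substituting these values into $I(0)$ gives an equation for $p$ alone:

$$2q\frac{dp}{dE}=c\,(p^2+E-t)-\phi_0^2+\frac{\big(\phi_0p-\phi'(0)\big)^2}E-\int d\sigma\,\frac{p(E)-p(-s)}{s+E}. \tag{3.4}$$

Here $\phi'(0)=\phi_0p(0)$ if $\phi_0\neq0$, and $\phi'(0)^2=n_0\psi_1'(0)^2$ otherwise.

Near a level, $p=a_n/(E_n-E)+p_n+\dots$ with $a_n=\psi_n'(0)^2$. Let $\mathcal K(E)=c+\phi_0^2/E$. For $E_n>0$ the double and simple poles of (3.4) give

$$\mathcal K a_n=2q,\qquad 2\mathcal Kp_n-\mathcal K'a_n-S-\frac{2\phi_0\phi'(0)}{E_n}=0, \tag{3.5}$$

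with $\mathcal K$, $\mathcal K'$ and $S$ evaluated at $E_n$. The first relation is the second equation of (3.2).

Now define

$$\Omega(E)=-\mathcal K(E)\,p(E)+\frac{\phi_0\phi'(0)}E .$$

The partial fraction expansion of $p$ shows that $\Omega$ is the sum of the poles $2q/(E-E_j)$, up to a constant. The constant is fixed by the standard estimate $p(-\kappa^2)=-\kappa+o(1)$, which gives $\Omega(-\kappa^2)=c\kappa+o(1)$. By (2.3) the following series has exactly this behavior, so

$$\Omega(E)=2q\lim_{J\to\infty}\Big[\sum_{j\le J}\frac1{E-E_j}+C_J\Big]. \tag{3.6}$$

The finite part of $\Omega$ at $E_n$ is

$$\mathcal K'a_n-\mathcal Kp_n+\frac{\phi_0\phi'(0)}{E_n}=\frac{q\mathcal K'}{\mathcal K}-\frac S2=-2qV(E_n),$$

where we used (3.5). This is $F_n=0$.

If $E_1=0$, then $\phi_0=0$ and $S(0)<\infty$. The double pole of (3.4) again gives $a_1=a$. The simple pole gives $-2cp_1+n_0+S(0)=0$, which is $F_1=-n_0/4q$. This proves Result A.

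The levels and the numbers $a_n$ form the spectral measure of ${\cal D}$. They therefore determine $v(z)$ as well, by Marchenko's uniqueness theorem [14].

### §§3.2 Free Energy and Equation of State

The free energy per component and unit area is the stationary value of

$$f=\tfrac12\int d\sigma\,{\rm Tr}\ln({\cal D}+s)+\int dz\Big[\tfrac12\phi'^2+\tfrac12v\phi^2-\frac{(v-t-az)^2}{4g}\Big].$$

Hence $\partial f/\partial\phi_0=-\phi'(0)$ and $\partial f/\partial t=\frac12\int\rho\,dz$.

Since $\mathcal K(-h^2)=0$, we have $\Omega(-h^2)=-c\,p(0)$. For $\phi_0\neq0$ we also have $\int\phi^2dz=\phi_0^2\sum_j a_j/E_j^2$. The surface magnetization $m_1=-\partial f/\partial h$ and the energy are therefore

$$m_1=2qh\lim_{J\to\infty}\Big[\sum_{j\le J}\frac1{E_j+h^2}-C_J\Big],\qquad \frac{\partial f}{\partial t}=\frac{n_0}2+2q\sum_jV(E_j). \tag{3.7}$$

The last sum diverges by a constant independent of $t$ and $h$, and differences of it converge. These formulae hold at any $\lambda$, so they include the crossover to mean field theory.

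## §4. Uniqueness and a Uniform Bound

### §§4.1 A Comparison Principle

Call an increasing sequence $X$ a *subsolution* if $F_n(X)\ge0$ whenever $X_n>0$. Call a nonnegative increasing sequence $Y$ a *supersolution* if $F_n(Y)\le0$ for all $n$. The spectrum is both.

*If $\limsup(X_n-Y_n)\le0$, then $X_n\le Y_n$ for all $n$.*

Otherwise $\delta_n=X_n-Y_n$ has a positive maximum at some $n$. There $X_n>0$, and

$$F_n(X)-F_n(Y)=-\sum_{j\ne n}\frac{\delta_n-\delta_j}{(X_n-X_j)(Y_n-Y_j)}+V(X_n)-V(Y_n)<0,$$

because $V$ is strictly decreasing. This is a contradiction.

In particular, the force equations (3.2) have only one solution obeying (2.3).

### §§4.2 The Local-Density Lattice

We construct sub- and supersolutions from $\Theta$. With $\kappa=\sqrt{M^2-E}$, let

$$\Omega_b=c\kappa-\int\frac{d\sigma}{2\omega(\omega+\kappa)}-\frac{\phi_b^2}\kappa .$$

This function is analytic off the cut $E\ge M^2$. Its imaginary part above the cut is $-w$, and it behaves as $c\sqrt{-E}+o(1)$ at infinity. So it is given by (3.6) with the charges replaced by the density $d\Theta/\pi$.

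Direct substitution shows that $\Omega_b+S/2=\kappa W_b$, which is imaginary on the cut. We may therefore rewrite the force as

$$F_n=\sum_{j\ne n}\frac1{E_n-E_j}-\frac1\pi{\rm P}\!\!\int\frac{d\Theta(E')}{E_n-E'}+\frac{\sqrt{(M^2-E_n)_+}\;W_b(E_n)}{2q}+\frac{h^2}{2E_n(E_n+h^2)}, \tag{4.1}$$

where the sum and the integral are cut off together. This is a plasma in a neutralizing background. The identity holds with the background of any temperature.

Use the variable $e=E-M^2$, and define lattice points $e_j$ by $\Theta=(j-\frac12)\pi$. From (2.5), for $0\le\arg e<\pi$ we have $-\arg e\le\arg W_b\le0$. For $e>0$ we have $-1\le d\ln W_b/d\ln e\le0$. Consequently

$$\tfrac12\arg e\le\arg\Theta\le\tfrac32\arg e,\qquad \Big|\frac{\Theta''}{\Theta'}\Big|\le\frac1{2e}\quad(e>0). \tag{4.2}$$

Thus $\cos\Theta$ has only real zeros in the sector $|\arg e|\le\pi/3$. On the upper edge of the sector, $\pi/6\le\arg\Theta\le\pi/2$. There $\ell=\ln(1+e^{2i\Theta})$ is bounded by an absolute constant.

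Write the lattice sum as a contour integral of $d\ln\cos\Theta$ around the sector. On the upper edge use $\ln\cos\Theta=-i\Theta+\ell-\ln2$, and on the lower edge its conjugate. The terms $\mp i\Theta$ reproduce the background, and the rest is integrated by parts. For real $e$ the result is

$$\sum_j\frac1{e-e_j}-\frac1\pi{\rm P}\!\!\int\frac{d\Theta(e')}{e-e'}=\frac1\pi{\rm Im}\int_0^{\infty e^{i\pi/3}}\frac{\ell(e')\,de'}{(e-e')^2}+\frac{d}{de}\ln|\cos\Theta|, \tag{4.3}$$

where the last term is present only for $e>0$. Its finite part at $e_n$ is $\Theta''/2\Theta'$.

By (4.2) and (4.3), the net force of the lattice and background is at most $C/|e|$ in magnitude, both at a lattice point and at any $e<0$. The constant $C$ is absolute.

### §§4.3 The Bound

*Supersolution.* Delete the first $K$ lattice points, so that $Y_n=M^2+e_{n+K}$. Each deleted point had exerted a force of at least $1/e$, and the field term is at most $1/2e$. Hence

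$$F_n(Y)\le\frac{C+\frac12-K}{e_{n+K}}<0\qquad\text{for }K>C+\tfrac12 .$$

*Subsolution.* Keep the whole lattice and add $K$ points at $e=-\delta(2-j/K)$, $j=1,\dots,K$. Take $\delta=\nu e_1$ and $K=\lceil C(1+2\nu)\rceil$, with $\nu$ to be chosen. At the lattice points,

$$F\ge-\frac C{e_n}+\frac K{e_n+2\delta}\ge0 .$$

An added point needs checking only if it lies at $E>0$, in which case $M>0$. Since $W_b$ is decreasing, $\Theta(e_1)=\pi/2$ implies $W_b(M^2)/2q\ge\frac{3\pi}4e_1^{-3/2}$. The third term of (4.1) then gives

$$\delta\,F\ge\tfrac{3\pi}4\nu^{3/2}-C-K(1+\ln K).$$

This is positive once $\nu$ exceeds an absolute constant.

Both sequences obey (2.3), because (2.4) and (2.5) give $\Theta=(2E^{3/2}/3-t\sqrt E)/a+O(1)$. The comparison principle therefore applies. Also $e_j\le(2j-1)^2e_1$, since $\Theta/\sqrt e$ is nondecreasing. We have proved the following.

**Result B.** *Let ${\cal N}(E)$ count the levels below $E$. There is an absolute constant $K_0$ such that, for all $E,t,a,\lambda,h$ and $\sigma$,*

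$$\Big|{\cal N}(E)-\frac{\Theta(E)}\pi\Big|\le K_0,\qquad |E_1-M^2|\le K_0\,e_1. \tag{4.4}$$

As $a\to0$ we have $e_1\to0$. Then $E_1\to M^2$ and the level density tends to $w/2\pi q$. For a periodic cross-section, the zero-field solution of [1] is thus the continuum limit of the gas, and (4.4) bounds the effect of a gradient on its mass.

## §5. The Universal Limit

Take a flat wall and $3\le d<4$. The distance from the bulk critical point is

$$\tau=\frac tg+\int\frac{d\sigma}{2\sqrt s}.$$

We let $\lambda\to\infty$ and $\Lambda\to\infty$ at fixed $\tau,q,h$. The phase at $\tau=0$, which we call $\Theta_0$, has the limit

$$\frac{\Theta_0}\pi\to\Big(\frac E{E_*}\Big)^{\mu+1},\qquad E_*^{\mu+1}=\frac{4q(\mu+1)\cos\pi\mu}A .$$

The scaling variables are

$$\varepsilon_n=\frac{E_n}{E_*},\qquad x=\frac{\tau\sqrt{E_*}}{\pi q},\qquad y=\frac h{\sqrt{E_*}} .$$

In $d=3$, $E_*=16\pi q$ and $x=4\tau/\sqrt{\pi q}$. Define

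$$c_J=\frac{\mu+1}\mu J^{\mu/(\mu+1)},\qquad U(\varepsilon)=\pi(\mu+1)\cot(\pi\mu)\,\varepsilon^\mu\qquad(d>3),$$

$$c_J=\ln J,\qquad U(\varepsilon)=\ln\varepsilon\qquad(d=3).$$

**Result C.** *The scaled levels converge to the unique increasing solution of*

$$\lim_{J\to\infty}\Big[\sum_{j\le J,\,j\ne n}\frac1{\varepsilon_n-\varepsilon_j}+c_J\Big]+\frac{y^2}{2\varepsilon_n(\varepsilon_n+y^2)}=U(\varepsilon_n) \tag{5.1}$$

*for which $\varepsilon_n^{\mu+1}-x\sqrt{\varepsilon_n}-n$ is bounded. When $d>3$ and $y=0$, the value $\varepsilon_1=0$ is allowed, and the first equation is then an inequality $\le$. Apart from a regular term proportional to $h$, the surface magnetization tends to $2q\,\tilde m/\sqrt{E_*}$, where*

$$\tilde m=y\lim_{J\to\infty}\Big[\sum_{j\le J}\frac1{\varepsilon_j+y^2}-c_J\Big]. \tag{5.2}$$

### §§5.1 Convergence

By (2.6) and (4.4),

$${\cal N}-\frac{\Theta_0}\pi=-\frac{\tau\sqrt E}{\pi q}+O(1),$$

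uniformly in $\lambda$ and $\Lambda$. Each level stays bounded, so we may pass to a subsequence along which all of them converge.

Use (4.1) with the background $\Theta_0$. The charges and background beyond an energy $R$ together exert a force $O(R^{-1/2})$, uniformly.

Levels cannot collide. The highest member of a collapsing cluster would feel a divergent repulsion, while the other forces on it are bounded below. If $d=3$ or $h\neq0$, the first level cannot reach zero, because the external force diverges there.

We may therefore take the limit term by term. The background integral becomes

$${\rm P}\!\!\int_0^{J^{1/(\mu+1)}}\frac{(\mu+1)\,u^\mu\,du}{\varepsilon-u}=U(\varepsilon)-c_J+o(1),$$

which gives (5.1). The same subtraction in (3.7) gives (5.2). Convergence of the whole family follows once we know that the limit is unique.

### §§5.2 Uniqueness

For $d>3$, two solutions differ by $O(\varepsilon_n^{-\mu})\to0$, and §§4.1 applies.

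For $d=3$ the difference is only known to be bounded. Let $\varepsilon$ be a solution, and move each charge by $\pm b(\varepsilon_j)$, where $b(\varepsilon)=\eta+\eta^2\ln(1+\varepsilon)$ and $\eta$ is small. The pair force on the $n$th charge changes by

$$-\sum_{j\ne n}\frac{u_j}{(1+u_j)(\varepsilon_n-\varepsilon_j)},\qquad u_j=\pm\frac{b(\varepsilon_n)-b(\varepsilon_j)}{\varepsilon_n-\varepsilon_j}.$$

The terms with $|\varepsilon_j-\varepsilon_n|>\varepsilon_n/2$ contribute $O(\eta^2/\varepsilon_n)$, since the counting function is $\varepsilon+O(\sqrt\varepsilon)$.

In the remaining terms, $u_j=\pm b'(\varepsilon_n)+O(\eta^2|\varepsilon_j-\varepsilon_n|/\varepsilon_n^2)$. The sum of $1/(\varepsilon_n-\varepsilon_j)$ over them is bounded by (5.1) itself, because the distant terms together with $\ln J$ give $\ln\varepsilon_n+O(1)$. So these terms also contribute $O(\eta^2/\varepsilon_n)$.

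The external force changes by at least $\eta/2\varepsilon_n$, against the displacement. Hence $\varepsilon+b$ is a supersolution and $\varepsilon-b$ is a subsolution.

Since $b$ is unbounded, §§4.1 now applies to any sequence at bounded distance from $\varepsilon$. Letting $\eta\to0$, every such subsolution lies below $\varepsilon$ and every such supersolution lies above it. This completes the proof of Result C.

The same principle shows that every level is nondecreasing in $x$ and in $|y|$.

### §§5.3 The Bulk Critical Point in Three Dimensions

Take $d=3$ and $x=0$. For the trial sequence $\varepsilon_n=n-\theta$, the bracket in (5.1) is the digamma function $\Psi(n)$. We use the known inequalities [15]

$$\ln(n-\tfrac12)<\Psi(n)\le\ln(n-1+e^{-\gamma_E}),\qquad -\frac1{12n^2}<\Psi(n)-\ln n+\frac1{2n}<0,$$

where $\gamma_E$ is Euler's constant. They supply sub- and supersolutions, and give

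$$n-\tfrac12\le\varepsilon_n\le n-1+e^{-\gamma_E}\quad(y=0),\qquad n-\tfrac1{12}\le\varepsilon_n\le n\quad(y\to\infty). \tag{5.3}$$

In particular, the universal amplitude $\varepsilon_1=1/(16\pi q\xi^2)$ of the free surface lies between $0.5$ and $0.562$.

There is an independent check. The critical half-space potentials are $-1/4z^2$ at a free wall [4] and $3/4z^2$ at an ordered wall [5]. Matching them to the phase (2.6) gives $\varepsilon_n\simeq n-\frac12$ and $\varepsilon_n\simeq n$ at large $n$. Both agree with (5.3), although neither potential was used in its derivation.

## §6. Effective Exponents

We now take $y=0$ and examine the ends of the crossover.

**High temperature.** As $x\to\infty$, scaling in (2.5) gives $e_1/M^2\to0$. By (4.4), $\xi^{-1}\simeq M\propto\tau^{1/(d-2)}$, which is the $d$-dimensional law. In three dimensions, $\varepsilon_1\simeq\pi^2x^2/16$.

**Low temperature.** As $x\to-\infty$, put $\zeta_j=\pi^2x^2\varepsilon_j$. By (4.4), $\sqrt{\zeta_j}/\pi-j$ stays bounded at fixed $j$, and any limit has this quantity bounded uniformly in $j$. The compactness argument of §§5.1 applies again, and now the external force drops out.

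The limiting charges satisfy $\sum_{j\neq n}(\zeta_n-\zeta_j)^{-1}=0$ wherever $\zeta_n>0$. The lowest charge cannot satisfy this, so $\zeta_1=0$. Let

$$\Delta(\zeta)=\prod_{j\ge2}(1-\zeta/\zeta_j).$$

The equilibrium conditions say that $(\zeta\Delta''+2\Delta')/\Delta$ is entire. The counting bound shows that it is bounded on large circles passing between the zeros, and that it tends to $-\frac14$ along the negative axis.

Hence $\zeta\Delta''+2\Delta'+\Delta/4=0$, so that $\Delta=2J_1(\sqrt\zeta)/\sqrt\zeta$ and $\sum_{j\ge2}1/\zeta_j=\frac18$. In the original variables,

$$\lim_{J\to\infty}\Big[\sum_{j=2}^J\frac1{\varepsilon_j}-c_J\Big]\simeq\frac{\pi^2x^2}8. \tag{6.1}$$

In $d=3$ the first equation of (5.1) now gives

$$\ln\varepsilon_1\simeq-\frac{\pi^2x^2}8,\qquad\text{that is,}\qquad \ln\xi\simeq\frac{\pi\tau^2}q .$$

The layer never orders. This is the two-dimensional law of [1], with $|\tau|L$ replaced by the integral of $|\tau+qz|$ across the layer.

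For $d>3$, equation (6.1) forces $\varepsilon_1=0$ at low temperature. By monotonicity there is a finite $x_c$ at which the layer orders. Letting $y\to0$ in (5.1) and (5.2) gives the coexistence curve,

$$\tilde m^2=2\lim_{J\to\infty}\Big[\sum_{j=2}^J\frac1{\varepsilon_j}-c_J\Big],\qquad x<x_c. \tag{6.2}$$

Far below $x_c$ this gives $m_1\simeq|\tau|$. The exponent is $\beta_1=1$, that of the $d$-dimensional ordinary surface transition [4].

**Near the critical point of the layer.** This paragraph is an expansion rather than a proof. It assumes that the charges $j\ge2$, which stay away from the origin, respond differentiably to $x$, $y^2$ and $\varepsilon_1$, with nonzero slope in $x$.

Their force on the first charge is then $B(x-x_c)$ to leading order, with $B>0$. Also $\tilde m\simeq y/\varepsilon_1$. The first equation of (5.1) becomes

$$B(x-x_c)+\tfrac12\tilde m^2=\pi(\mu+1)\cot(\pi\mu)\,(y/\tilde m)^\mu .$$

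This is the spherical equation of state in $d-1$ dimensions, with $\nu=1/(d-3)$, $\beta=\frac12$ and $\delta=(d+1)/(d-3)$.

The effective correlation length exponent thus runs from $1/(d-3)$ to $1/(d-2)$, as in the periodic film. The effective exponent of the coexistence curve runs from $\frac12$ to $1$, whereas in [1] it equals $\frac12$ throughout.

## §7. Conclusions

We have extended the large-$N$ solution of dimensional crossover from a homogeneous periodic film to a graded film with a surface and a surface field. The self-consistency problem for a function of depth reduces exactly to the force equations (3.2), which have a unique solution. The thermodynamics follows from the sums (3.7). The bound (4.4) holds uniformly in all parameters, and it controls both the return to the homogeneous film and the universal limit (5.1)–(5.2).

The existence of the large-$N$ saddle point was assumed, as it is in [1]. The only further assumption is the differentiability used at the end of section 6. The universal limit was established for the spectrum and the surface equation of state, while the energy in (3.7) was obtained at finite coupling and cutoff.

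The ordering field here acts on the wall. A uniform bulk field, which [1] does include, adds a term proportional to $\phi'(z)/E$ to (3.3). The equation for the Weyl function then no longer closes, and that case remains open.
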